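\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\del}{\partial}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Df}{D[f^{-1}]}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\begin{document}

\title[A short proof of the localization formula]
{A Short Proof of the Oaku--Takayama--Walther Localization Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oaku, Takayama and Walther express the localization of a module over the
Weyl algebra as an integral along one new variable. We derive their formula
from the isomorphism $R[v]/(1-fv)\cong R[f^{-1}]$ of commutative rings and
one commutator identity.
\end{abstract}
\maketitle

Fix a field $K$ of characteristic zero and a polynomial $f$ in
$R=K[x_1,\ldots,x_n]$, and put $R_f=R[f^{-1}]$. We write
$D=R\langle\del_1,\ldots,\del_n\rangle$ for the Weyl algebra and consider
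$M=D/J$, where $J$ is an arbitrary left ideal.

By a theorem of Kashiwara \cite{K}, the $D$-module $R_f\otimes_RM$ is
holonomic as soon as $M$ is holonomic away from $f=0$. Oaku, Takayama and
Walther \cite{OTW} showed how to compute it. Their main theorem, valid for
every $J$, identifies $R_f\otimes_RM$ with an explicit quotient of the Weyl
algebra in $n+1$ variables. The purpose of this note is to give a simpler
proof of that theorem.

The proof in \cite[\S2]{OTW} lets the larger Weyl algebra act on
$M\otimes_RR_f[s]f^{-s}$, builds a normal form by recursion, shows that $f$
is invertible on the quotient, and finds the kernel of the specialization
$s=2$ through the $f$-saturation of $J$. A second argument \cite[\S3]{OTW}
relies on Kashiwara's equivalence and the chain rule for direct images. Oaku
returned to the subject in \cite{Oa2}, whose details we have not been able
to consult, and in \cite[\S2]{Oa3}. The latter proof tensors $M$ with the
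local cohomology module of the graph of $1/f$ and determines the annihilator
of a generator, again by saturation. It also describes the module before
integration, which the theorem does not require.

Our proof uses no auxiliary module built from $M$, no saturation and no
theory of direct images. We map the larger Weyl algebra onto the ring $\Df$
of differential operators with coefficients in $R_f$. The kernel of this map
can be read off coefficient by coefficient, and $J$ enters only at the end.

The ingredients have precedents. Adjoining $v$ with $fv=1$ is
Rabinowitsch's trick \cite{R}. The splitting \eqref{split} below is
standard in integration algorithms (\cite{Oa1}, \cite{OT}), and the case
$k=0$ of \eqref{comm} occurs in \cite[\S2]{OTW} as an example of a normal
form. Closest in spirit is Brochet's work on Weyl closure \cite[\S5]{B},
which presents $\Df$ by adjoining to $D$ a variable $T$ with
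$\del_iT=T\del_i-(\del f/\del x_i)T^2$ and $fT=1$. There is no derivation
$\del_T$ in that presentation. Here the new variable commutes with $D$, and
the commutation rule for $1/f$ is produced by the integration.

\section{Description of the isomorphism}

\begin{notn}
Let $D_v=D\langle v,\del_v\rangle$ and
$\Df=R_f\langle\del_1,\ldots,\del_n\rangle$, and put
$f_i=\del f/\del x_i$. Juxtaposition always means the product of operators.
As in \cite{OTW}, let $\phi:D\to D_v$ be the $K$-algebra map with
\[
\phi(x_i)=x_i,\qquad \phi(\del_i)=\del_i-f_iv^2\del_v .
\]
It is well defined because $v^2\del_v$ commutes with $D$ and
$\del f_i/\del x_j=\del f_j/\del x_i$. Set
\[
N=D_v\big/\bigl(\del_vD_v+D_v(1-fv)+D_v\phi(J)\bigr).
\]
All three summands are stable under left multiplication by $D$, so $N$ is a
left $D$-module. Classes in $N$ are written $[Q]$, and classes in $M$ are
written $\overline P$.
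\end{notn}

We regard the localization as a quotient of $\Df$. The monomials
$\del^\alpha$, $\alpha\in\N^n$, form a basis of $D$ over $R$ and of $\Df$
over $R_f$, whether coefficients are placed on the left or on the right.
Hence $g\otimes P\mapsto gP$ identifies $R_f\otimes_RD$ with $\Df$, and
therefore
\begin{equation}\label{loc}
R_f\otimes_RM=\Df\big/\Df J,\qquad
g\otimes\overline P\ \longleftrightarrow\ gP+\Df J .
\end{equation}
This is an identity of left $D$-modules, since
$\del_igP=(\del g/\del x_i)P+g\del_iP$ is the product rule that defines the
action on $R_f\otimes_RM$.

Similarly, writing the powers of $\del_v$ on the left gives a decomposition
of left $D$-modules
\begin{equation}\label{split}
D_v=\del_vD_v\oplus D[v],\qquad
D[v]=\bigoplus_{k\ge0}Dv^k=\bigoplus_{\alpha\in\N^n}\del^\alpha R[v].
\end{equation}
So there is a unique left $D$-linear map $\pi:D_v\to\Df$ with
\[
\pi(\del_vD_v)=0,\qquad \pi(v^k)=f^{-k-2}\quad(k\ge0).
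\]

\begin{thm}[Oaku--Takayama--Walther]\label{main}
For every $f\in R$ and every left ideal $J$ of $D$, the map $\pi$ induces an
isomorphism of left $D$-modules
\[
N\ \xrightarrow{\ \sim\ }\ R_f\otimes_RM,\qquad
[v^k\phi(P)]\ \longmapsto\ f^{-k-2}\otimes\overline P
\qquad(k\ge0,\ P\in D).
\]
In particular $[1]$ goes to $f^{-2}\otimes\overline1$. The localization map
$m\mapsto1\otimes m$ corresponds to the map $M\to N$,
$\overline P\mapsto[Pf^2]$.
\end{thm}

\begin{rem}
In the arXiv version of \cite{OTW} the theorem is printed with $1-xv$ for
$1-fv$; the algorithm and the proof there use $1-fv$. The ``natural map''
of that statement, which takes $\overline1$ to $f^{-2}\otimes\overline1$, is
the map $M\to N$ induced by $\phi$, followed by the isomorphism. It is
$R$-linear but in general not $D$-linear, which is why we record the
localization map as well.
\end{rem}

\section{Proof of the theorem}

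\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: $\pi$ is onto, with kernel $\del_vD_v+D_v(1-fv)$.}
On $D[v]$ the map is
\[
\sum_\alpha\del^\alpha g_\alpha(x,v)\ \longmapsto\
\sum_\alpha\del^\alpha g_\alpha(x,1/f)\,f^{-2}.
\]
The substitution $v\mapsto1/f$ maps $R[v]$ onto $R_f$ with kernel
$R[v](1-fv)$, and $f^{-2}$ is a unit of $R_f$. Comparing coefficients of
$\del^\alpha$, we see that $\pi$ is onto with kernel
$\del_vD_v+D[v](1-fv)$. By \eqref{split} this equals
$\del_vD_v+D_v(1-fv)$.

\smallskip
\emph{Step 2: for all $Q\in D_v$ and $P\in D$,}
\begin{equation}\label{right}
\pi\bigl(Q\,\phi(P)\bigr)=\pi(Q)\,P .
\end{equation}
The operators $P$ that satisfy \eqref{right} for all $Q$ form a
$K$-subalgebra of $D$, so we may take $P=x_i$ or $P=\del_i$. Both sides are
left $D$-linear in $Q$ and vanish for $Q$ in the right ideal $\del_vD_v$, so
we may take $Q=v^k$. For $P=x_i$ both sides are $x_if^{-k-2}$. For
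$P=\del_i$, moving $\del_v$ to the left gives
\begin{equation}\label{comm}
v^k\phi(\del_i)=\del_iv^k+(k+2)f_iv^{k+1}-\del_vf_iv^{k+2},
\end{equation}
and $\pi$ sends this to
$\del_if^{-k-2}+(k+2)f_if^{-k-3}=f^{-k-2}\del_i$, as required.

\smallskip
\emph{Conclusion.} Since $\pi$ is onto, \eqref{right} gives
$\pi(D_v\phi(J))=\Df J$. Hence $\pi$ induces an isomorphism
\[
N=D_v\big/\bigl(\ker\pi+D_v\phi(J)\bigr)\ \xrightarrow{\ \sim\ }\
\Df\big/\Df J=R_f\otimes_RM .
\]
The remaining assertions follow from \eqref{loc}, because
$\pi(v^k\phi(P))=f^{-k-2}P$ and $\pi(Pf^2)=P$.
\end{proof}

\begin{rem}
If $J$ is a submodule of a free $D$-module of any rank, the same proof
applies with $\phi$ and $\pi$ acting on each coordinate. This covers the
non-cyclic case mentioned in \cite{OTW}. Also, we never divided by an
integer, so the theorem holds for the Weyl algebra over any commutative
ring $K$.
\end{rem}

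The localization algorithm follows from the theorem by the usual argument
for integration (\cite{Oa1}, \cite{OT}), which we recall. Grade $D_v$ by
giving $v$, $\del_v$ and the elements of $D$ the weights $1$, $-1$ and $0$.
The algorithm finds a polynomial $b\ne0$ such that $D_v(1-fv)+D_v\phi(J)$
contains an operator $b(-\del_vv)+Q$ in which all terms of $Q$ have negative
weight. Multiply this operator on the left by $v^j$. As
$v^j(-\del_vv)\equiv jv^j$ modulo $\del_vD_v$, we get
\[
b(j)\,[v^j]\in\sum_{0\le l<j}D\,[v^l]\qquad(j\in\N).
\]
Moreover $[v^l]=f\,[v^{l+1}]$. Thus $N=0$ if $b$ has no root in $\N$.
Otherwise $N=D[v^k]$ for the largest such root $k$, and Theorem \ref{main}
shows that $f^{-k-2}\otimes\overline1$ generates $R_f\otimes_RM$ and has the
same annihilator as $[v^k]$. The existence of $b$ when $M$ is holonomic away
from $f=0$ is not part of the theorem; for this see \cite[\S3]{OTW} or
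\cite[\S2]{Oa3}.

\section{Categorical explanation of the proof}

This section is commentary and is not needed for the proof. Steps 1 and 2
say that
\[
D_v\big/\bigl(\del_vD_v+D_v(1-fv)\bigr)\ \cong\ \Df
\]
as $(D,D)$-bimodules, where the right action on the quotient is through
$\phi$. The theorem is the result of applying $-\otimes_DM$. Now $\Df$ is
the transfer bimodule of the inclusion $\{f\ne0\}\hookrightarrow K^n$, and
the left side arises from factoring this inclusion through the hypersurface
$fv=1$ in $K^{n+1}$. Comparing transfer bimodules is the standard way to
prove the chain rule for direct images \cite[\S1.5]{HTT}. In the one case
that \cite[\S3]{OTW} needs, the comparison comes down to \eqref{comm}.

The exponent $2$ comes from the identity $v^2\del_v=\del_vv^2-2v$. Suppose
that $\phi(\del_i)$ is replaced by $\del_i-f_i\del_vv^2$, as in \cite{Oa3}.
Then the coefficient $k+2$ in \eqref{comm} becomes $k$, and the proof goes
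through with $\pi(v^k)=f^{-k}$. This yields Oaku's form of the isomorphism,
in which $[1]$ goes to $1\otimes\overline1$.

\section{Examples}

Two of the computations in \cite[\S4]{OTW} can be checked by hand with
$\pi$.

\begin{ex}
Let $n=1$, $f=x$ and $J=D(x\del+\lambda)$ with $\lambda\in K$. In $\Df$ we
have
\[
x^{-k-2}(x\del+\lambda)=\del x^{-k-1}+(k+1+\lambda)x^{-k-2}.
\]
The left side lies in $\Df J$, so $(k+1+\lambda)[v^k]=-\del\,[v^{k-1}]$ in
$N$ for $k\ge1$. If $\lambda=1/2$, the coefficient never vanishes, and
$x^{-2}\otimes\overline1$ generates the localization. If $\lambda=-7$, it
vanishes only at $k=6$, and $x^{-8}\otimes\overline1$ is a generator.
\end{ex}

\begin{ex}
Let $f\ne0$ and let $J$ be generated by the products
$\del_1f,\ldots,\del_nf$. The annihilator in $\Df$ of the function $1$ is
$\sum_i\Df\del_i$, so that of the function $1/f$ is
$\sum_i\Df\del_if=\Df J$. Applying operators to $1/f$ therefore identifies
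$\Df/\Df J$ with $R_f$. We obtain $N\cong R_f$, with $[v^k]$ corresponding
to $f^{-k-3}$. For $f=x^2-y^3$ this explains why the machine computation in
\cite{OTW} returns the annihilator of $f^{-3}$.
\end{ex}

\end{document}
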